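\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crank}{crank}
\DeclareMathOperator{\ospt}{ospt}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that the Rank and the Crank\\[4pt]
Are Nearly Equally Distributed}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Write $N(\leq m,n)$ and $M(\leq m,n)$ for the numbers of partitions of $n$
whose rank, respectively crank, is at most $m$. Confirming an observation of
Bringmann and Mahlburg, Chen, Ji and Zang proved that
$M(\leq m,n)\leq N(\leq m+1,n)$ for $m<0$ and $n\geq 1$. We deduce this
theorem in a few lines by subtracting two recurrences of Dyson and inserting
one part into a partition. The argument also gives a subtraction-free formula
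for the difference, and shows that equality holds exactly when $n\leq 2|m|$.
Separately, we give a short proof of the companion inequality
$N(\leq m,n)\leq M(\leq m,n)$, which is equivalent to the unimodality of the
spt-crank. The re-ordering theorem of Chen, Ji and Zang and their
interpretation of $\ospt(n)$ then follow without any of their injections.

\section{Introduction}

The purpose of this paper is to give a simple proof of the theorem of Chen,
Ji and Zang \cite{CJZ17} comparing the distributions of the rank and the
crank. Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ be a partition, with
$\lambda_i=0$ for $i>\ell$. Its rank, defined by Dyson \cite{D44}, is
$\lambda_1-\ell$. Suppose that $\lambda$ has $\omega$ parts equal to $1$. Its
crank, defined by Andrews and Garvan \cite{AG}, is $\lambda_1$ if $\omega=0$,
and $\#\{i:\lambda_i>\omega\}-\omega$ if $\omega>0$.

For $n\geq1$, let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank
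$m$ and with crank $m$, respectively. As usual, the crank counts for $n=1$
are replaced by $M(\pm1,1)=1$, $M(0,1)=-1$, and $M(m,1)=0$ for $|m|>1$. Both
functions are then even in $m$, see \cite{D69,D89}. Put
\[
N(\leq m,n)=\sum_{r\leq m}N(r,n),\qquad
M(\leq m,n)=\sum_{r\leq m}M(r,n).
\]

On the basis of the values for $n\leq100$, Bringmann and Mahlburg \cite{BM}
noticed that these two functions interlace for $m<0$:
\begin{equation}\label{interlace}
N(\leq m,n)\leq M(\leq m,n)\leq N(\leq m+1,n).
\end{equation}
Mao \cite{Mao} established the second inequality for fixed $m$ and large $n$.
Its validity in general is the main result of \cite{CJZ17}.

\begin{thm}[Chen, Ji and Zang]\label{main}
For $m<0$ and $n\geq1$,
\begin{equation}\label{upper}
M(\leq m,n)\leq N(\leq m+1,n).
\end{equation}
\end{thm}

The proof in \cite{CJZ17}, the only earlier one that we know of, passes from
cranks to rank-sets and then to $m$-Durfee rectangle symbols. It cuts each of
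two sets of symbols into three classes and constructs an injection for each
pair of classes. Our proof needs no such encoding and no division into cases.
Dyson's recurrences for the two sides of \eqref{upper} have the same
inhomogeneous term, which disappears on subtraction. What remains is settled
by the remark that inserting a part smaller than the largest part lowers the
rank by one.

The proof also tells us what the difference counts. For $s\geq2$, let
$B(s,n)$ be the number of partitions $\lambda$ of $n$ with rank $s-1$ or $s$
such that $\lambda_i\neq s$ for all $i\geq2$. Set $B(s,n)=0$ for $n\leq0$.

\begin{cor}\label{exact}
For $m<0$ and $n\geq1$,
\begin{equation}\label{formula}
N(\leq m+1,n)-M(\leq m,n)
=\sum_{k\geq0}B\bigl(|m|+2k+1,\;n-(2k+1)(|m|+k)\bigr).
\end{equation}
In particular, equality holds in \eqref{upper} if and only if $n\leq2|m|$.
\end{cor}

For example, $N(\leq0,10)-M(\leq-1,10)=23-19=4$. The right-hand side of
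\eqref{formula} is $B(2,9)+B(4,4)$, and it counts the partitions $(4,4,1)$,
$(5,3,1)$, $(6,1,1,1)$ and $(4)$.

The first inequality in \eqref{interlace} has a separate history. The case
$m=-1$ was conjectured by Kaavya \cite{Kaavya}. Andrews, Dyson and Rhoades
\cite{ADR} found that the general case is equivalent to their conjecture that
the spt-crank is unimodal, and they verified it for fixed $m$ and large $n$.
It was proved in \cite{CJZ15}, with six injections for $m\leq-2$ and further
injections for $m=-1$.

\begin{thm}[Chen, Ji and Zang]\label{companion}
For $m<0$ and $n\geq1$,
\[
N(\leq m,n)\leq M(\leq m,n).
\]
\end{thm}

Theorem \ref{companion} plays no role in our proof of Theorem \ref{main}. It
is, however, quoted in \cite{CJZ17} to obtain the next two results, and so we
give a short proof of it as well.

Arrange the partitions of $n$ once by weakly increasing crank and once by
weakly increasing rank, breaking ties in any way. Let $\tau_n$ send the
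$i$-th entry of the first list to the $i$-th entry of the second.

\begin{thm}[Chen, Ji and Zang]\label{reorder}
For every partition $\lambda$ of $n\geq1$,
\[
\crank(\lambda)-\rank(\tau_n(\lambda))\in
\begin{cases}
\{0,1\}&\text{if }\crank(\lambda)>0,\\
\{0\}&\text{if }\crank(\lambda)=0,\\
\{0,-1\}&\text{if }\crank(\lambda)<0.
\end{cases}
\]
\end{thm}

Andrews, Chan and Kim \cite{ACK} introduced the function
\[
\ospt(n)=\sum_{m\geq1}m\bigl(M(m,n)-N(m,n)\bigr).
\]
Let $p(n)$ be the number of partitions of $n$. The following consequence of
Theorem \ref{reorder} sharpens a bound of Chan and Mao \cite{CM}.

\begin{cor}[Chen, Ji and Zang]\label{ospt}
For $n>1$, exactly $\ospt(n)$ partitions $\lambda$ of $n$ satisfy
$\crank(\lambda)-\rank(\tau_n(\lambda))=1$. Moreover,
$\ospt(n)\leq\bigl(p(n)-M(0,n)\bigr)/2$.
\end{cor}

Section 2 contains the whole proof of Theorem \ref{main}, together with
Corollary \ref{exact}. Theorem \ref{companion} is proved in Section 3. In
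Section 4 we deduce Theorem \ref{reorder} and Corollary \ref{ospt}.

\section{Proofs of Theorem \ref{main} and Corollary \ref{exact}}

We write $f\succeq g$ when every coefficient of $f-g$ is nonnegative. Let
$P=\sum_{n\geq0}p(n)q^n$, and for $j\geq0$ let
\[
R_j=\sum_{n\geq1}N(\leq-j,n)q^n,\qquad
C_{j+1}=\sum_{n\geq1}M(\leq-j-1,n)q^n.
\]
By conjugation, $R_j$ generates the nonempty partitions of rank at least $j$,
and $N_j=R_j-R_{j+1}$ generates those of rank $j$.

The only facts we quote in this section are the classical generating
functions for the rank \cite{ASD,D69} and the crank \cite{AG,Garvan,D89}: for
$j\geq0$,
\[
R_j=P\sum_{k\geq1}(-1)^{k-1}q^{k(3k-1)/2+jk},\qquad
C_{j+1}=P\sum_{k\geq1}(-1)^{k-1}q^{k(k+1)/2+jk}.
\]
Splitting off the term $k=1$ turns them into Dyson's recurrences
\begin{equation}\label{dyson}
R_j=q^{j+1}(P-R_{j+3}),\qquad C_{j+1}=q^{j+1}(P-C_{j+2}),
\end{equation}
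see also Berkovich and Garvan \cite[(1.24), (3.8), (3.9)]{BG}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=-j-1$ and $A_j=R_j-C_{j+1}$. We have to show that $A_j\succeq0$ for
$j\geq0$. Subtracting the two recurrences in \eqref{dyson} gives
\[
A_j=q^{j+1}(C_{j+2}-R_{j+3})=q^{j+1}(N_{j+1}+N_{j+2}-A_{j+1}).
\]
Applying this relation twice, we get
\begin{equation}\label{key}
A_j=q^{j+1}\Bigl[(N_{j+1}-q^{j+2}N_{j+2})+(N_{j+2}-q^{j+2}N_{j+3})\Bigr]
+q^{2j+3}A_{j+2}.
\end{equation}
A partition of rank $r\geq j+2$ has largest part greater than $j+2$. Inserting
a part $j+2$ therefore maps the partitions of rank $r$ injectively to
partitions of rank $r-1$, so that $N_{r-1}\succeq q^{j+2}N_r$. Taking $r=j+2$
and $r=j+3$, we see from \eqref{key} that $A_j\succeq q^{2j+3}A_{j+2}$. By
induction on $n$, the coefficient of $q^n$ in $A_j$ is nonnegative for all
$j\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
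The image of the above insertion consists of the partitions of rank $r-1$
with $\lambda_i=j+2$ for some $i\geq2$. Hence the square bracket in
\eqref{key} equals $\sum_nB(j+2,n)q^n$. Iterating \eqref{key} yields
\[
A_j=\sum_{k\geq0}q^{(2k+1)(j+k+1)}\sum_{n\geq1}B(j+2k+2,n)q^n,
\]
which is \eqref{formula}. Clearly $B(s,n)=0$ for $n<s$. The hooks $(s+i,1^i)$
and $(s+i+1,1^i)$ with $i\geq0$ show that $B(s,n)>0$ for $n\geq s$. So the
term $k=0$ of \eqref{formula} is positive when $n>2|m|$, and every term
vanishes when $n\leq2|m|$.
\end{proof}

\section{Proof of Theorem \ref{companion}}

Fix $j\geq0$ and put $D_j=C_{j+1}-R_{j+1}$. Theorem \ref{companion} asserts
that $D_j\succeq0$. As in \cite{CJZ15}, we begin with Dyson's rank-set and a
Durfee rectangle, and the case $j=0$ needs an extra step. In place of
injections we use the $q$-Pascal rules and one determinantal inequality.

Let $(z;q)_a=\prod_{i=0}^{a-1}(1-zq^i)$. For $a\geq0$, define the Gaussian
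polynomials $H_{a,t}$ by
\[
\sum_{t\geq0}H_{a,t}z^t=\frac1{(z;q)_a},
\]
with $H_{a,t}=0$ for $t<0$. For $a\geq1$, the polynomial $H_{a,t}$ generates
the partitions into at most $t$ parts, each less than $a$, and $q^tH_{a,t}$
generates the partitions into exactly $t$ parts, each at most $a$. For
$a\geq1$, the $q$-Pascal rules read
\begin{equation}\label{pascal}
H_{a,t}=H_{a-1,t}+q^{a-1}H_{a,t-1},\qquad
H_{a,t+1}-H_{a,t}=q^{t+1}H_{a-1,t+1}.
\end{equation}

The following inequality is a standard consequence of Schur positivity. It
takes over the role of the exchange of tails of two partitions in
\cite[Section 4]{CJZ15}.

\begin{lem}\label{det}
For $1\leq a\leq b$ and $t\geq0$, we have
$H_{a,t}H_{b,t+1}\succeq H_{a,t+1}H_{b,t}$.
\end{lem}

\begin{proof}
Since $(z;q)_b=(z;q)_a(zq^a;q)_{b-a}$, we have
$H_{b,t}=\sum_iq^{ai}H_{b-a,i}H_{a,t-i}$. Thus the difference of the two
sides is
\[
\sum_{i=1}^{t+1}q^{ai}H_{b-a,i}
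\bigl(H_{a,t}H_{a,t+1-i}-H_{a,t+1}H_{a,t-i}\bigr).
\]
By the Jacobi--Trudi identity, the expression in parentheses is the Schur
polynomial $s_{(t,t+1-i)}(1,q,\ldots,q^{a-1})$. This is a sum of monomials
indexed by tableaux, see \cite[Chapter I, (3.4) and (5.12)]{Mac}.
\end{proof}

For the rest of this section, $b$ stands for $a+j$, and $\sum_{a,t}$ runs
over $a\geq1$ and $t\geq0$.

\begin{lem}\label{durfee}
We have
\begin{equation}\label{twosums}
D_j=\sum_{a,t}q^{ab+t}H_{a,t}H_{b,t}
-\sum_{a,t}q^{a(b+1)+t}H_{a,t}H_{b+1,t}.
\end{equation}
\end{lem}

\begin{proof}
Call $\lambda$ \emph{special} if $\lambda_a-a=j$ for some $a\geq1$. Such an
index $a$ is unique. Dyson's rank-set theorem \cite{D89}, see also
\cite[(3.5)]{BG}, states that $C_{j+1}$ generates the special partitions.
Hence $D_j$ is the generating function of the special partitions of rank at
most $j$, minus that of the nonspecial partitions of rank greater than $j$.

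A partition with $\lambda_a=b$ consists of a rectangle with $a$ rows and $b$
columns, $s$ columns of length less than $a$ to its right, and $t$ rows of
length at most $b$ below it. Its rank $j+s-t$ is at most $j$ exactly when
$s\leq t$. This gives the first sum.

If $\lambda$ is nonspecial and has rank greater than $j$, then
$\lambda_1-1>j$. Let $a$ be the largest index with $\lambda_a-a>j$. Since
$\lambda$ is nonspecial, $\lambda_a>b\geq\lambda_{a+1}$. Conversely, these
inequalities force $\lambda$ to be nonspecial. A partition satisfying them
consists of a rectangle with $a$ rows and $b+1$ columns, $t$ columns of
length at most $a$ to its right, and $s$ rows of length at most $b$ below it.
Its rank $j+1+t-s$ exceeds $j$ exactly when $s\leq t$. This gives the second
sum.
\end{proof}

We now work with power series in $q$ whose coefficients are Laurent
polynomials in $z$, and write $[z^d]$ for the coefficient of $z^d$. Let
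\[
F_{c,e}=\frac1{(zq;q)_c\,(q/z;q)_e},
\]
so that
\begin{equation}\label{coef}
[z]F_{c,e}=\sum_{t\geq0}q^{2t+1}H_{c,t+1}H_{e,t},\qquad
[z^{-1}]F_{c,e}=\sum_{t\geq0}q^{2t+1}H_{c,t}H_{e,t+1}.
\end{equation}
Note that the coefficients of $F_{c,e}$ stay nonnegative when factors of its
denominator are cancelled. For $a\geq1$, set
\[
u_a=q^{a(b+1)}F_{a-1,b},\qquad
v_a=q^{(a+1)(b+1)}F_{a-1,b+1},\qquad
w_a=q^{a+1}v_a.
\]

\begin{lem}\label{reduce}
We have $D_j\succeq[z]\sum_{a\geq2}(u_a-v_a)$.
\end{lem}

\begin{proof}
Apply the first rule in \eqref{pascal} to $H_{a,t}$ in the first sum of
\eqref{twosums}, and to $H_{b+1,t}$ in the second. After shifting the
summation indices, the two sums become
\[
q^{j+1}+\sum_{a,t}q^{a(b+1)+t}
\bigl(q^{b+1}H_{a,t}H_{b+1,t}+H_{a,t}H_{b,t+1}\bigr)
\]
and
\[
\sum_{a,t}q^{a(b+1)+t}
\bigl(H_{a,t}H_{b,t}+q^{b+1}H_{a,t+1}H_{b+1,t}\bigr).
\]
Subtracting, and applying Lemma \ref{det} to $H_{a,t}H_{b,t+1}$, we find that
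\[
D_j\succeq\sum_{a,t}q^{a(b+1)+t}
(H_{a,t+1}-H_{a,t})(H_{b,t}-q^{b+1}H_{b+1,t}).
\]
The first factor in parentheses equals $q^{t+1}H_{a-1,t+1}$, which vanishes
for $a=1$. The lemma now follows from \eqref{coef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{companion}]
Let $a\geq2$. Cancelling $1-zq^{a-1}$ from the denominator of $u_a$, and
$1-q^{b+1}/z$ from that of $v_a$, gives
\begin{equation}\label{uv}
u_a=zq^{a-1}u_a+w_{a-1},\qquad v_a=q^{b+1}u_a+q^jw_a/z.
\end{equation}
Substitute these into Lemma \ref{reduce}. Since $[z]w_1=0$, we obtain
\begin{equation}\label{bound}
D_j\succeq[z]\sum_{a\geq2}
\Bigl((1-q^{j+2}/z)\,zq^{a-1}u_a+(1-q^j/z)\,w_a\Bigr).
\end{equation}

\noindent Case 1: $j\geq1$. The factor $1-q^{j+2}/z$ occurs in the
denominator of $u_a$, and $1-q^j/z$ occurs in that of $w_a$. So every term in
\eqref{bound} has nonnegative coefficients.

\medskip
\noindent Case 2: $j=0$. Here $b=a$. Apply the first relation in \eqref{uv}
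once more to $u_a$ in \eqref{bound}, and discard the term
$(1-q^2/z)zqw_1=zq^7/(1-q/z)\succeq0$. This gives
$D_0\succeq\sum_{a\geq2}[z]G_a$, where
\[
G_a=(1-q^2/z)\bigl(z^2q^{2a-2}u_a+zq^aw_a\bigr)+(1-1/z)w_a.
\]
It remains to check that $[z]G_a\succeq0$.

For $a=2$, we have $(1-q^2/z)u_2\succeq0$. Also $w_2=q^{12}F_{1,3}$, so
$[z^d]w_2=q^{12+d}/(q^2;q)_3$ for $d\geq0$. Therefore
\[
[z]G_2\succeq[z](zq^2-q^4+1-1/z)w_2=\frac{q^{13}}{(1-q^2)(1-q^3)}\succeq0.
\]

For $a\geq3$, multiply the second relation in \eqref{uv} by $z^2q^a$ to get
$zq^aw_a=z^2w_a/q-z^2q^{2a+1}u_a$. It follows that
\begin{align*}
G_a={}&(1-q^2/z)(1-q^3)z^2q^{2a-2}u_a\\
&+(1-zq)w_a+q^{-1}(1-q/z)w_a+q^{-1}(z^2-1)w_a.
\end{align*}
The first term has nonnegative coefficients, because the denominator of $u_a$
contains $(1-q^2/z)(1-zq^2)(1-q/z)$ and
\[
\frac{1-q^3}{(1-zq^2)(1-q/z)}=\frac1{1-zq^2}+\frac{q/z}{1-q/z}.
\]
So do the second and third terms, in each of which a factor of the
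denominator of $w_a$ is cancelled. Finally, $w_a$ is a power of $q$ times
$F_{a-1,a+1}$, and hence
\[
[z](z^2-1)w_a=[z^{-1}]w_a-[z]w_a\succeq0
\]
by \eqref{coef} and Lemma \ref{det}.
\end{proof}

\section{Proofs of Theorem \ref{reorder} and Corollary \ref{ospt}}

The passage from \eqref{interlace} to a re-ordering was pointed out in
\cite{BM} and carried out in \cite{CJZ17}. We include a condensed version.

\begin{proof}[Proof of Theorem \ref{reorder}]
The partition $(1)$ has crank $-1$ and rank $0$, so we may assume that $n>1$.
Let $c_1\leq\cdots\leq c_{p(n)}$ and $r_1\leq\cdots\leq r_{p(n)}$ be the
cranks and the ranks of the partitions of $n$. Then $c_i\leq m$ if and only
if $i\leq M(\leq m,n)$, and $r_i\leq m$ if and only if $i\leq N(\leq m,n)$.
By Theorems \ref{companion} and \ref{main}, for $m<0$ we have
\[
r_i\leq m\ \Longrightarrow\ c_i\leq m\ \Longrightarrow\ r_i\leq m+1.
\]
If $c_i\leq0$, the first implication with $m=c_i-1$ gives $r_i\geq c_i$. If
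$c_i<0$, the second with $m=c_i$ gives $r_i\leq c_i+1$. Since both
distributions are symmetric, replacing $i$ by $p(n)+1-i$ changes the signs of
$c_i$ and $r_i$. Hence $r_i\leq c_i$ when $c_i\geq0$, and $r_i\geq c_i-1$
when $c_i>0$. These four inequalities are the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ospt}]
With the same notation,
\[
\ospt(n)=\sum_{i=1}^{p(n)}\bigl(\max(c_i,0)-\max(r_i,0)\bigr).
\]
By Theorem \ref{reorder}, the $i$-th term is $1$ if $c_i-r_i=1$, and $0$
otherwise. The first alternative requires $c_i>0$, which by symmetry holds
for exactly $\bigl(p(n)-M(0,n)\bigr)/2$ indices $i$.
\end{proof}

\end{document}
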